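\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[T1]{fontenc}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true, linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\bxi}{\bar{\xi}}
\newcommand{\f}{\mathbb{F}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\ca}{\mathcal{A}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\THH}{THH}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\TC}{TC}
\DeclareMathOperator{\TP}{TP}
\DeclareMathOperator{\K}{K}

\title[A connectivity approach to chromatic complexity]{A connectivity approach to chromatic complexity of $\TP(y(n))$ and $\TC^-(y(n))$}
\author{Claude}
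\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Angelini-Knoll and Quigley showed that $v_m$ annihilates the continuous connective Morava K-theory of $\TP(y(n))$ for $0<m\le n$, and that of $\TC^-(y(n))$ for $0<m<n$, where $y(n)$ is Mahowald's Thom spectrum. We give a short proof which does not compute the homology of $\THH(y(n))$ or its Steenrod operations. The required vanishing of Margolis homology descends from $\THH(H\f_2)$ along the James--Hopf fibration, and both ranges of $m$ are read off from the connectivity of the base.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The red-shift conjectures of Ausoni--Rognes~\cite{AR08} predict how algebraic K-theory changes the chromatic complexity of a ring spectrum. Mahowald's Thom spectra~\cite{Mah79}
\[ \mathbb{S}=y(0)\to y(1)\to \dots \to y(\infty)=H\f_2 \]
are a natural test case for such questions among $\mathbb{E}_1$~ring spectra. Trace methods approximate their K-theory by
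\[ \TC^-(y(n))=\THH(y(n))^{h\bT} \quad\text{and}\quad \TP(y(n))=\THH(y(n))^{t\bT}, \]
where $\bT$ is the circle group. Each of these is the limit of a standard tower of bounded below spectra, and its \emph{continuous $E$-homology} $E^c_*$ is the limit of the $E$-homology groups of that tower. Write $k(m)$ for connective Morava K-theory at the prime~$2$. The purpose of this paper is to give a simpler proof of the main theorem of Angelini-Knoll--Quigley~\cite{AKQ19}.

\begin{thmx}[Theorem~\ref{thm:main}]\label{thm:A}
Multiplication by $v_m$ is zero on $k(m)^c_*(\TP(y(n)))$ whenever $0<m\le n$, and on $k(m)^c_*(\TC^-(y(n)))$ whenever $0<m<n$.
\end{thmx}

The proof in~\cite{AKQ19}, which is the only earlier one we know, computes $H_*(\THH(y(n)))$ and describes its image in $H_*(\THH(H\f_2))$ up to a controlled indeterminacy. It then compares the resulting comodules with the homology of auxiliary spectra $z(n)$ and $z(n)/v_n$, and finishes with inverse limit May--Ravenel and Adams spectral sequences. Much of the work arises because $\THH(y(n))$ has no product with which to propagate Steenrod operations.

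We need none of these steps. Let $R$ be the cohomology of the free loop space of $\Omega S^{2^{n+1}+1}$. By the Leray--Hirsch theorem, $H^*(\THH(H\f_2))$ is a free $R$-module whose module of indecomposables is $H^*(\THH(y(n)))$. The Milnor primitive $Q_m$ acts acyclically on this free module. For $m<n$, every element of positive degree in $R$ lies above the degree of $Q_m$, and this forces $Q_m$ to act acyclically on the indecomposables as well. For $\TP$, we apply the same argument after taking homology with respect to the circle operator~$\sigma$. Doing so removes the lowest class of positive degree in $R$, which accounts for the additional case $m=n$.

\begin{rem}
From~\cite{AKQ19} we keep the plan of proving that Margolis homology vanishes and of comparing $y(n)$ with $H\f_2$. The spectral sequences of Section~\ref{Sec:Cont} and the calculation in Lemma~\ref{lem:F2} are due to Bruner--Rognes~\cite{BR05}, who also use a splitting to transport a collapse result from $MU$ to $BP$. The use of James--Hopf fibrations to compare Thom spectra goes back to Devinatz--Hopkins--Smith~\cite{DHS88} and, for $y(n)$, to Mahowald--Ravenel--Shick~\cite{MRS01}; Devalapurkar~\cite{Dev23} uses James--Hopf maps in calculations of relative $\THH$. Lemma~\ref{lem:descent} is a differential form of Nakayama's lemma, and the last step of the proof is a standard Bockstein argument. Our contribution is the observation that, with the splitting in Lemma~\ref{lem:split}, these tools reduce Theorem~\ref{thm:A} to a connectivity estimate.
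\end{rem}

\begin{rem}
Theorem~\ref{thm:A} concerns continuous homology, and we make no claim about $K(m)_*\TP(y(n))$ itself. Angelini-Knoll--Salch~\cite{AKS20} study the passage from one to the other. By unrelated methods, Land--Mathew--Meier--Tamme~\cite{LMMT24} prove that $\K(y(n))$ is $K(m)$-acyclic for $0<m<n$. No result of~\cite{AKQ19,AKS20,LMMT24} is used below.
\end{rem}

\subsection{Outline}
Section~\ref{Sec:Thom} establishes the free module structure. Section~\ref{Sec:Margolis} deduces the vanishing of Margolis homology. Section~\ref{Sec:Cont} passes to continuous homology and proves Theorem~\ref{thm:A}.

\subsection{Conventions}
Homology, cohomology, chains and cochains have coefficients in $\f_2$, and $P(-)$ denotes a polynomial algebra. The dual Steenrod algebra is $\ca^\vee=P(\bxi_1,\bxi_2,\dots)$. The Milnor primitive $Q_m$ has degree $|Q_m|=2^{m+1}-1$. It squares to zero, obeys the Leibniz rule, and satisfies $Q_m\bxi_{m+1}=1$. We call $M$ \emph{$Q_m$-acyclic} if its Margolis homology $H(M;Q_m)=\ker Q_m/\im Q_m$ is zero.

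Let $X$ be a space or spectrum with $\bT$-action, such as a free loop space~$LZ$. The fundamental class of $\bT$ defines an operator $\sigma$ of degree $1$ on $H_*(X)$ and of degree $-1$ on $H^*(X)$. It squares to zero, obeys the Leibniz rule for equivariant products, and commutes with $Q_m$. We write
\[ H^\sigma_*(X) \quad\text{and}\quad H_\sigma^*(X) \]
for $\ker\sigma/\im\sigma$ in homology and in cohomology. When $H_*(X)$ has finite type, the operators $\sigma$ and $Q_m$ on cohomology are the transposes of those on homology, so $Q_m$-acyclicity can be checked on either side.

\section{Thom spectra and free loop spaces}\label{Sec:Thom}

In this section, we relate the cohomology of $\THH(y(n))$ to that of $\THH(H\f_2)$. The outcome is Proposition~\ref{prop:free}.

\subsection{The Thom isomorphism for $\THH(y(n))$}
Let $J_kS^2$ be the $k$-th stage of the James construction, and put
\[ Z_n=J_{2^n-1}S^2\subset Z_\infty=J_\infty S^2\simeq \Omega S^3. \]
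By definition, $y(n)$ is the Thom spectrum of the loop map $\Omega Z_n\to\Omega^2S^3\to BO$, where the second map is the double loop map extending the generator of $\pi_1BO$. Mahowald's theorem~\cite{Mah79} says that $y(\infty)\simeq H\f_2$. Theorem~\ref{thm:A} is vacuous for $n=0$, so we assume $n\ge1$. Then $\pi_0y(n)=\f_2$, and $y(n)$ is already $2$-complete. We abbreviate
\[ X_n=\THH(y(n)), \qquad 1\le n\le\infty, \]
and let
\[ U\colon X_n\to X_\infty=\THH(H\f_2)\to H\f_2 \]
be the natural map followed by the augmentation. It is $\bT$-equivariant for the trivial action on $H\f_2$, so the class $U\in H^0(X_n)$ satisfies $\sigma U=0$. The following lemma is standard; compare~\cite{BCS10}.

\begin{lem}\label{lem:thom}
The cohomology $H^*(X_n)$ is a free $H^*(LZ_n)$-module on the class $U$, compatibly with the inclusion $Z_n\subset Z_\infty$. Both $\sigma$ and $Q_m$ obey the Leibniz rule for this module structure. In particular, $H_*(X_n)$ has finite type, and multiplication by $U$ commutes with $\sigma$.
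\end{lem}

\begin{proof}
The Thom diagonal $y(n)\to y(n)\wedge(\Omega Z_n)_+$ is a coaction in $\mathbb{E}_1$~ring spectra, since it comes from the diagonal of $\Omega Z_n$, which is a loop map \cite[Ch.~IX]{LMS86}. The functor $\THH$, with values in spectra with $\bT$-action, is symmetric monoidal and sends $\Sigma^\infty_+\Omega Z$ to $\Sigma^\infty_+LZ$, naturally in pointed connected $Z$ \cite[Secs.~IV.2--IV.3]{NS18}. We obtain a natural equivariant coaction
\[ \Delta\colon X_n\to X_n\wedge (LZ_n)_+, \]
which gives the module structure and the two Leibniz rules.

The Thom isomorphism $H\f_2\wedge y(n)\to H\f_2\wedge(\Omega Z_n)_+$ is the $H\f_2$-linear extension of the Thom diagonal followed by $y(n)\to H\f_2$. It is therefore an equivalence of $\mathbb{E}_1$~algebras over $H\f_2$. Applying $\THH$ relative to $H\f_2$ shows that the $H\f_2$-linear extension
\[ H\f_2\wedge X_n\to H\f_2\wedge (LZ_n)_+ \]
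of $(U\wedge\id)\circ\Delta$ is an equivalence. The dual isomorphism $H^*(LZ_n)\to H^*(X_n)$ is multiplication by $U$.
\end{proof}

\subsection{The James--Hopf fibration}
In this subsection $n$ is finite. We use two classical results.
\begin{enumerate}[(1)]
\item The James--Hopf invariant gives a $2$-local fiber sequence
\begin{equation}\label{eq:james}
Z_n\longrightarrow Z_\infty\longrightarrow B_n:=\Omega S^{2^{n+1}+1}.
\end{equation}
This is due to James and Toda~\cite{Jam56,Tod56}; see also~\cite{DHS88,MRS01}.
\item For a simply connected space $Z$ of finite type, with cochain algebra $C^*(Z)$, there is a natural isomorphism
\begin{equation}\label{eq:jones}
\HH_{-*}(C^*(Z))\cong H^*(LZ)
\end{equation}
which takes Connes' operator to $\sigma$. This is Jones' theorem~\cite{Jon87}, whose proof was completed in~\cite{Ung17}.
\end{enumerate}

\begin{lem}\label{lem:split}
The restriction $H^*(LZ_\infty)\to H^*(LZ_n)$ has a linear section $s$ which commutes with $\sigma$.
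\end{lem}

\begin{proof}
We use the chain level form of the Bott--Samelson theorem~\cite{BS53}. Model $Z_\infty$ by the free simplicial monoid on the pointed simplicial set $S^2=\Delta^2/\partial\Delta^2$. Its normalized chains $C_*(Z_\infty)$ form a differential graded bialgebra, because the shuffle map is a map of coalgebras~\cite[Sec.~17]{EM66}. The nondegenerate $2$-simplex $x$ of $S^2$ is a primitive cycle, so it defines a map of differential graded bialgebras $P(x)\to C_*(Z_\infty)$.

The chain $x^k$ lies in $J_kS^2$ and is a fundamental cycle of the sphere $J_kS^2/J_{k-1}S^2=(S^2)^{\wedge k}$. By induction on $k$, the subcoalgebra $\f_2\{1,x,\dots,x^k\}$ maps quasi-isomorphically to $C_*(J_kS^2)$. Hence $C_*(Z_n)\to C_*(Z_\infty)$ is quasi-isomorphic, as a map of differential graded coalgebras, to the first map in
\[ \f_2\{1,x,\dots,x^{2^n-1}\}\longrightarrow P(x)\longrightarrow P(x)/(x^{2^n}). \]
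Since $x^{2^n}$ is primitive in characteristic $2$, the second map is also a map of coalgebras. The composite is an isomorphism, so the first map has a coalgebra retraction.

Dually, $C^*(Z_\infty)\to C^*(Z_n)$ is quasi-isomorphic to a map of algebras which has an algebra section. Hochschild homology, together with Connes' operator, is functorial in differential graded algebras and inverts quasi-isomorphisms. The lemma now follows from~\eqref{eq:jones}.
\end{proof}

By Lemma~\ref{lem:thom}, the map $LZ_\infty\to LB_n$ makes $H^*(X_\infty)$ a module over $H^*(LB_n)$, and $H^*_\sigma(X_\infty)$ a module over $H^*_\sigma(LB_n)$. In both cases $Q_m$ obeys the Leibniz rule.

\begin{prop}\label{prop:free}
Let $h^*$ be either $H^*$ or $H^*_\sigma$, and let $R=h^*(LB_n)$.
\begin{enumerate}[(a)]
\item The graded $R$-module $h^*(X_\infty)$ is free, and restriction induces an isomorphism
\[ h^*(X_\infty)/R^{>0}h^*(X_\infty)\cong h^*(X_n). \]
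\item We have $R^0=\f_2$ and $R^j=0$ for $0<j<|Q_n|$. If $h^*=H^*_\sigma$, then $R^j=0$ for $j=|Q_n|$ as well.
\end{enumerate}
\end{prop}

\begin{proof}
(a) The spaces in~\eqref{eq:james} are simply connected, so $LZ_n\to LZ_\infty\to LB_n$ is again a $2$-local fiber sequence. By Lemma~\ref{lem:split} and the Leray--Hirsch theorem,
\[ H^*(LB_n)\otimes H^*(LZ_n)\to H^*(LZ_\infty),\qquad r\otimes a\mapsto r\cdot s(a), \]
is an isomorphism of $H^*(LB_n)$-modules. It commutes with $\sigma$ by the Leibniz rule. Lemma~\ref{lem:thom} turns it into an isomorphism
\[ H^*(LB_n)\otimes H^*(X_n)\cong H^*(X_\infty) \]
of modules which commutes with $\sigma$. Under it, restriction to $X_n$ is induced by the augmentation of $H^*(LB_n)$. This proves the claim for $H^*$, and the K\"unneth formula for the differential $\sigma$ proves it for $H^*_\sigma$.

(b) Put $q=|Q_n|=2^{n+1}-1\ge 3$. The space $B_n$ is $q$-connected. The fibration $\Omega B_n\to LB_n\to B_n$ therefore shows that $LB_n$ is $(q-1)$-connected and that $H_q(\Omega B_n)\to H_q(LB_n)$ is onto. The composite
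\[ H_q(\Omega B_n)\to H_q(LB_n)\xrightarrow{\ \sigma\ }H_{q+1}(LB_n)\to H_{q+1}(B_n) \]
is induced by the evaluation map $\bT\times\Omega B_n\to B_n$. Thus it is the homology suspension, which is an isomorphism by the Hurewicz theorem. It follows that $\sigma$ is injective on $H_q(LB_n)$, so $H^\sigma_q(LB_n)$ and its dual vanish.
\end{proof}

\begin{rem}
The tensor decomposition in the proof need not commute with $Q_m$. The isomorphism in the statement of~(a) does, because it is induced by a map of spectra.
\end{rem}

\section{Margolis homology of topological Hochschild homology of $y(n)$}\label{Sec:Margolis}

In this section, we prove the acyclicity statements that we need, first for $n=\infty$ and then for all $n$.

\begin{lem}[{cf.~\cite[Prop.~6.1]{BR05}}]\label{lem:F2}
The map $U_*\colon H^\sigma_*(X_\infty)\to\ca^\vee$ is injective. For $m>0$, both $H_*(X_\infty)$ and $H^\sigma_*(X_\infty)$ are $Q_m$-acyclic.
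\end{lem}

\begin{proof}
B\"okstedt's calculation (see~\cite[Sec.~5, Thm.~5.12]{AR05}) gives an isomorphism of algebras
\[ H_*(\THH(H\f_2))\cong\ca^\vee\otimes P(u),\qquad \sigma\bxi_k=u^{2^{k-1}}\quad(k\ge1). \]
The classes $\bxi_{k+1}'=\bxi_{k+1}+\bxi_k\,\sigma\bxi_k$ are $\sigma$-cycles, and the algebra may be rewritten as $P(\bxi_1,u)\otimes P(\bxi_2',\bxi_3',\dots)$ with $\sigma\bxi_1=u$. Hence $H^\sigma_*(X_\infty)=P(\bxi_1^2,\bxi_2',\bxi_3',\dots)$. The ring map $U_*$ fixes each $\bxi_k$ and kills $u$, so it identifies $H^\sigma_*(X_\infty)$ with $P(\bxi_1^2,\bxi_2,\bxi_3,\dots)\subset\ca^\vee$, compatibly with $Q_m$.

For $m>0$, this subring and $H_*(X_\infty)$ both contain $\bxi_{m+1}$. In either ring, a $Q_m$-cycle $a$ is the boundary $Q_m(\bxi_{m+1}a)$.
\end{proof}

The next lemma carries acyclicity from a free module to its indecomposables.

\begin{lem}\label{lem:descent}
Let $d>0$, and let $R$ be a nonnegatively graded algebra with $R^0=\f_2$ and $R^j=0$ for $0<j\le d$. Let $N$ be a nonnegatively graded free $R$-module. Suppose that $R$ and $N$ have differentials $Q$ of degree $d$ such that $Q(rx)=Q(r)x+rQ(x)$. If $N$ is acyclic, then so is $M=N/R^{>0}N$.
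\end{lem}

\begin{proof}
The subcomplexes $F^j=R^{\ge j}N$ form a filtration of $N$ which is finite in each degree. Since $N$ is free, multiplication gives isomorphisms
\[ R^j\otimes M\cong F^j/F^{j+1}. \]
The differential on the right corresponds to $\id\otimes Q$, because $Q(r)x\in F^{j+1}$ for $r\in R^j$.

Suppose that $M$ is not acyclic, and let $k$ be least with $H^k(M;Q)\ne0$. For $j\ge1$, we have
\[ H^{k+d}(F^j/F^{j+1};Q)\cong R^j\otimes H^{k+d-j}(M;Q)=0, \]
since the first factor vanishes for $j\le d$ and the second for $j>d$. Hence $H^{k+d}(F^1;Q)=0$. Both outer terms of the exact sequence
\[ H^k(N;Q)\to H^k(M;Q)\to H^{k+d}(F^1;Q) \]
are then zero, a contradiction.
\end{proof}

\begin{prop}\label{prop:margolis}
Let $1\le n\le\infty$.
\begin{enumerate}[(a)]
\item The map $U_*\colon H^\sigma_*(X_n)\to\ca^\vee$ is injective.
\item If $0<m\le n$, then $H^\sigma_*(X_n)$ is $Q_m$-acyclic.
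\item If $0<m<n$, then $H_*(X_n)$ is $Q_m$-acyclic.
\item If $0<m<n$, then $\ker\sigma\subset H_*(X_n)$ is $Q_m$-acyclic.
\end{enumerate}
\end{prop}

\begin{proof}
For $n=\infty$, parts (a)--(c) are Lemma~\ref{lem:F2}. Let $n$ be finite. By Proposition~\ref{prop:free}(a), the map $H^*_\sigma(X_\infty)\to H^*_\sigma(X_n)$ is onto. Its dual is injective, so (a) follows from the case $n=\infty$.

For (b) and (c), apply Lemma~\ref{lem:descent} with $Q=Q_m$, $R=h^*(LB_n)$ and $N=h^*(X_\infty)$, taking $h^*=H^*_\sigma$ for (b) and $h^*=H^*$ for (c). The module $N$ is acyclic by Lemma~\ref{lem:F2}. By Proposition~\ref{prop:free}, it is free with $M=h^*(X_n)$, and $R^j=0$ for $0<j\le|Q_m|$ in the stated range of $m$. So $h^*(X_n)$ and its dual are $Q_m$-acyclic.

For (d), with $n$ finite or not, consider the exact sequences
\begin{gather*}
0\to\im\sigma\to\ker\sigma\to H^\sigma_*(X_n)\to0,\\
0\to\ker\sigma\to H_*(X_n)\xrightarrow{\ \sigma\ }\im\sigma\to0.
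\end{gather*}
By (b) and (c), they give isomorphisms
\[ H_k(\ker\sigma;Q_m)\cong H_k(\im\sigma;Q_m)\cong H_{k-1-|Q_m|}(\ker\sigma;Q_m) \]
for all $k$. These groups vanish for $k<0$, and hence for every $k$.
\end{proof}

\section{Continuous homology of $\TP(y(n))$ and $\TC^-(y(n))$}\label{Sec:Cont}

In this section, we deduce Theorem~\ref{thm:A} from Proposition~\ref{prop:margolis}, treating $\TP$ and $\TC^-$ together.

\subsection{Continuous mod $2$ homology}
Let $X$ be a connective spectrum with $\bT$-action whose homology has finite type, and let $W$ be $X^{h\bT}$ or $X^{t\bT}$. The skeletal and Greenlees towers~\cite{GM95,BR05} may be indexed as
\[ X^{h\bT}[i]=F(S(\mathbb{C}^{i+1})_+,X)^{\bT},\qquad X^{t\bT}[i]=\Sigma^2\big(S^{-(i+1)\mathbb{C}}\wedge X\big)_{h\bT}, \]
where $X^{h\bT}[i]=0$ for $i<0$. By definition,
\[ E^c_*(W)=\lim_{i\to\infty}E_*(W[i]). \]
The fiber of $W[i]\to W[i-1]$ is $\Sigma^{-2i}X$, for $i\ge0$ in the first case and for all $i$ in the second. Each $W[i]$ is $(-2i)$-connective, and $H_*(W[i])$ and $k(m)_*(W[i])$ are finite in each degree for $m>0$.

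Applying homology to the tower gives the homological homotopy fixed point or Tate spectral sequence of~\cite[Secs.~2, 3 and~7]{BR05}. It is natural in $X$ and compatible with $Q_m$. The columns of its $\mathrm{E}^2$-page are $H_*(\Sigma^{-2i}X)=t^iH_*(X)$, for $i$ in the range above, and
\[ d^2(t^ia)=t^{i+1}\sigma a. \]
By finiteness it converges strongly: in each degree, the kernels $F^i$ of $H^c_*(W)\to H_*(W[i-1])$ form an exhaustive, complete and Hausdorff filtration, and $F^i/F^{i+1}$ is the $t^i$-column of $\mathrm{E}^\infty$.

\begin{prop}\label{prop:continuous}
The continuous homology $H^c_*(\TP(y(n)))$ is $Q_m$-acyclic for $0<m\le n$, and $H^c_*(\TC^-(y(n)))$ is $Q_m$-acyclic for $0<m<n$.
\end{prop}

\begin{proof}
Take $X=X_n$. Each column of $\mathrm{E}^3$ is a copy of $H^\sigma_*(X_n)$, with one exception. For $\TC^-$, the $t^0$-column is $\ker\sigma$, and no differential enters it.

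The map $U$ induces a map to the corresponding spectral sequence for $H\f_2$ with trivial action. There all differentials vanish, since the tower is the smash product of $H\f_2$ with the tower for $\mathbb{S}$, whose spectral sequence has a single row. By Proposition~\ref{prop:margolis}(a), the map on $\mathrm{E}^3$ is injective on each column that a differential can enter. By induction on $r$, it follows that $d^r=0$ for all $r\ge3$. Thus $\mathrm{E}^\infty=\mathrm{E}^3$, and Proposition~\ref{prop:margolis}(b) and~(d) show that every $F^i/F^{i+1}$ is $Q_m$-acyclic in the stated ranges.

Now let $a_i\in F^i$ be a homogeneous $Q_m$-cycle. We can write $a_i=Q_mb_i+a_{i+1}$ with $b_i\in F^i$ and with $a_{i+1}\in F^{i+1}$ again a cycle. Repeat this. The series $\sum_{j\ge i}b_j$ converges since the filtration is complete, and $a_i=Q_m\big(\sum_{j\ge i}b_j\big)$ since it is Hausdorff.
\end{proof}

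\subsection{Continuous Morava K-theory}
It remains to pass from $Q_m$ to $v_m$.

\begin{thm}\label{thm:main}
Let $W=\TP(y(n))$ with $0<m\le n$, or let $W=\TC^-(y(n))$ with $0<m<n$. Then $v_m\cdot k(m)^c_*(W)=0$.
\end{thm}

\begin{proof}
The first $k$-invariant of $k(m)$ is $Q_m$. That is, $\rho\delta=Q_m$ for the maps in the cofiber sequence
\[ \Sigma^{2^{m+1}-2}k(m)\xrightarrow{\ v_m\ }k(m)\xrightarrow{\ \rho\ }H\f_2\xrightarrow{\ \delta\ }\Sigma^{2^{m+1}-1}k(m). \]
Smashing with $W[i]$ gives a tower of long exact sequences of finite groups. Its limit is therefore an exact sequence
\[ \cdots\to k(m)^c_*(W)\xrightarrow{\ v_m\ }k(m)^c_*(W)\xrightarrow{\ \rho\ }H^c_*(W)\xrightarrow{\ \delta\ }k(m)^c_*(W)\to\cdots, \]
where we have suppressed the shifts in degree.

Let $a\in k(m)^c_*(W)$ be homogeneous. Then $Q_m\rho a=\rho\delta\rho a=0$, so Proposition~\ref{prop:continuous} provides $b$ with $\rho a=Q_mb=\rho\delta b$. By exactness, $a=\delta b+v_ma'$ for some $a'$. Since $v_m\delta=0$, we get
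\[ v_ma=v_m^2a'. \]
Repeating the argument shows that $v_ma$ is divisible by every power of $v_m$. Each $k(m)_*(W[i])$ is bounded below and $v_m$ has positive degree, so $v_ma$ maps to zero in $k(m)_*(W[i])$ for every $i$. Hence $v_ma=0$.
\end{proof}

\end{document}
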